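\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\bp}{\mathbf p}
\newcommand{\E}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[Spreading Sets for Nonlocal Diffusion Equations]{Spreading Sets for Nonlocal Diffusion Equations: A Short Proof of the General Freidlin--G\"artner Formula}
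\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Guo, Li and Liu on the spreading set of the nonlocal Fisher--KPP equation with an asymmetric kernel and an unbounded initial support. It rests on one observation. For every velocity $v$ in the intrinsic spreading set and every $A\in(0,1)$, a sufficiently wide Gaussian of height $A$ moving with velocity $v$ is a subsolution of the nonlinear equation. Convergence to $1$ then follows from a single comparison.

Together with a supersolution made of finitely many exponentials, this yields the Minkowski-sum formula, the variational formula for the speeds, and the local and global Hausdorff estimates for the level sets. The proof uses no traveling fronts, hair-trigger theorem, viscosity solutions or regularity of the intrinsic spreading set.
\end{abstract}

\maketitle

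\section{Introduction}

This paper is concerned with the behavior for large time of the equation
\begin{equation}\label{eq}
u_t=\cJ\star u-u+f(u),\qquad t>0,\ x\in\R^N,
\end{equation}
starting from an indicator function,
\begin{equation}\label{init}
u(0,\cdot)=\mathbbm 1_U .
\end{equation}
The set $U\subset\R^N$ is measurable and may be unbounded, and
\[
\cJ\star u(t,x)=\int_{\R^N}\cJ(z)\,u(t,x-z)\,dz .
\]
No symmetry is required of $\cJ$. Our standing assumptions are those of \cite{GLL}, except that $\cJ$ need not be bounded.
\begin{itemize}
\item[(J)] $\cJ$ is a probability density. For some $r_0,\kappa_0,\mu>0$, we have $\cJ\geqslant\kappa_0$ a.e.\ in $\{|z|<r_0\}$ and $\int_{\R^N}\cJ(z)\E^{\mu|z|}dz<+\infty$.
\item[(F)] $f\in C^1([0,1])$ is concave, $f(0)=f(1)=0$ and $f'(1)<0<f'(0)$.
\end{itemize}
We view \eqref{eq} as an ordinary differential equation in the space of bounded measurable functions with the supremum norm. The solution $u$ thus satisfies \eqref{eq} at every point, and $0\leqslant u\leqslant1$.

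For the equation $u_t=\Delta u+f(u)$, compactly supported data spread in all directions at the minimal speed of traveling fronts \cite{AW}. In periodic media the speed depends on the direction and is given by the Freidlin--G\"artner formula \cite{GF,R}. An asymmetric kernel can carry the whole invaded region away from the origin, so it is convenient to work with sets instead of speeds.

\begin{definition}\label{def}
A nonempty set $\cW\subset\R^N$ with $\cW=\inter\overline{\cW}$ is the \emph{spreading set} of $u$ if, as $t\to+\infty$,
\[
\begin{cases}
u(t,tx)\to1&\text{uniformly for $x$ in compact subsets of }\cW,\\
u(t,tx)\to0&\text{uniformly for $x$ in compact subsets of }\R^N\setminus\overline{\cW}.
\end{cases}
\]
\end{definition}

The spreading set $\cS$ of solutions with compactly supported data is called \emph{intrinsic}. Hamel and Rossi \cite{HR} showed, for local diffusion, that an unbounded support adds to $\cS$ the cone of its unbounded directions. The periodic case is treated in \cite{GHR}, and related Minkowski-sum formulas arise in KPP homogenization \cite{Z}. Guo, Li and Liu \cite{GLL} obtained the corresponding theorem for \eqref{eq}. Our purpose is to give an elementary proof of it.

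The difficult point is the convergence to $1$ inside $t\cS$. Finkelshtein, Kondratiev and Tkachov \cite{FKT2} proved it for logistic-type reactions by combining Weinberger's recursion \cite{W}, the theory of traveling fronts, and the hair-trigger theorem of \cite{FT}. The proof in \cite{GLL} also starts from the hair-trigger theorem. It then follows Rossi's geometric method \cite{R}, using half-relaxed limits, comparison of viscosity solutions, and approximation by combustion fronts. In one dimension there are direct proofs by compactly supported subsolutions \cite{D,XLR,JZ}. The recent one in \cite{JZ}, which covers time-dependent kernels, truncates the kernel, matches an exponent to each speed, and needs a further argument to raise a positive lower bound to $1$.

We replace these steps by one explicit subsolution,
\begin{equation}\label{gauss}
\underline u(t,x)=a(t)\,\E^{-\eps|x-tv|^2}.
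\end{equation}
The idea is as follows. If $v\in\cS$, then \emph{every} exponential $\E^{-y\cdot(x-tv)}$ is a strict subsolution of the linearized equation, so there is no exponent to select. A wide Gaussian resembles such an exponential near each point, and it is almost flat wherever it is not small. It is therefore a subsolution of the nonlinear equation, even when its height is close to $1$ (Lemma~\ref{lem-gauss}).

The closest construction we know is due to Finkelshtein and Tkachov \cite{FT}. They use small Gaussians $q\exp(-|x-t\bp|^2/(\alpha t))$, centered along the mean drift $\bp$, together with a Gaussian lower bound like Lemma~\ref{lem-tail}, as one step toward the hair-trigger effect. Formula \eqref{gauss} also recalls the quadratic test functions for $-\log u$ in the Hamilton--Jacobi approach \cite{ES,PS}. What we add is that \eqref{gauss} works for all $v\in\cS$ and all heights below $1$. The other ingredients are known. The upper bound is the exponential estimate in the proof of \cite[Theorem~2.8]{GLL}, rewritten as a supersolution; here it also replaces the sums of traveling fronts used in \cite{GLL}. The passage to $\cW$ follows the geometric ideas of \cite{HR,GLL}. All these steps are proved below, and only textbook facts on convex sets are quoted.

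\subsection*{Notations}
We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, $\R^+=[0,+\infty)$ and $s^+=\max\{s,0\}$. The letters $e,\eta$ denote unit vectors. The Hausdorff distance is $d_{\mathcal H}$, with $d_{\mathcal H}(\varnothing,\varnothing)=0$, and $\inf\varnothing=+\infty$. Following \cite{HR}, the bounded and unbounded directions of $U$ are
\begin{align*}
\cB(U)&=\Big\{e\in\Sph:\ \liminf_{\tau\to+\infty}\tau^{-1}\dist(\tau e,U)>0\Big\},\\
\cU(U)&=\Big\{e\in\Sph:\ \lim_{\tau\to+\infty}\tau^{-1}\dist(\tau e,U)=0\Big\}.
\end{align*}
The cone $\R^+\cU(U)$ is understood to be $\{0\}$ if $\cU(U)=\varnothing$. For $\delta>0$ and $\lambda\in(0,1)$, set
\[
U_\delta=\{x:\ B_\delta(x)\subset U\},\qquad F_\lambda(t)=\{x:\ u(t,x)>\lambda\}.
\]

\subsection*{Outline of the paper}
The theorems are stated in Section~\ref{results}. Section~\ref{prelim} contains the convexity properties of $\cS$, the comparison principle and a tail estimate. In Section~\ref{proofs} we construct the two barriers and deduce the theorems.

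\section{Main Results}\label{results}

For $y\in\R^N$ and $e\in\Sph$, let
\begin{equation}\label{H}
H(y)=\int_{\R^N}\cJ(z)\E^{y\cdot z}dz-1+f'(0),\qquad
c_e^*=\inf_{\lambda>0}\frac{H(\lambda e)}{\lambda},
\end{equation}
where $H$ may take the value $+\infty$. The number $c_e^*$ is the minimal speed of traveling fronts in the direction $e$ (see \cite{CDM,FKT1,GLL}), but we only use formula \eqref{H}. Define
\[
\cS=\{x\in\R^N:\ x\cdot e<c_e^*\ \text{ for all }e\in\Sph\},\qquad
\bp=\int_{\R^N}z\,\cJ(z)\,dz .
\]
The next facts are standard; see \cite{FKT2,GLL}, and \cite{ADR} for a detailed study of the shape of $\cS$.

\begin{proposition}\label{prop-S}
Under {\rm(J)} and {\rm(F)}, the set $\cS$ is bounded, open and convex, and it contains $\bp$. Moreover,
\begin{align}
&\sup_{x\in\cS}x\cdot e=c_e^*\quad\text{for all }e\in\Sph,\label{S-support}\\
&\overline{\cS}=\{x:\ x\cdot y\leqslant H(y)\ \text{ for all }y\in\R^N\},\label{S-closed}\\
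&v\cdot y<H(y)\quad\text{for all }v\in\cS,\ y\in\R^N.\label{S-strict}
\end{align}
\end{proposition}

The radius of $\cS$ seen from $\bp$ is denoted by $\sigma(e)=\sup\{r\geqslant0:\bp+re\in\cS\}$.

\subsection{Compactly Supported Initial Data}
The first statement is \cite[Theorem~2.3]{GLL}.

\begin{theorem}\label{th-compact}
Assume {\rm(J)} and {\rm(F)}, and let $U$ be compact with $U_\delta\neq\varnothing$ for some $\delta>0$. If $\cS'$ and $\cS''$ are nonempty open sets with $\overline{\cS''}\subset\cS$ and $\overline{\cS}\subset\cS'$, then
\[
\inf_{x\in t\cS''}u(t,x)\to1\quad\text{and}\quad\sup_{x\notin t\cS'}u(t,x)\to0\qquad\text{as }t\to+\infty .
\]
In particular, $\cS$ is the spreading set of $u$.
\end{theorem}

\subsection{Unbounded Initial Support}
The main theorem is \cite[Theorem~2.6]{GLL}. It is stated there under the further hypothesis that $\partial\cS$ is of class $C^1$, which we do not need (see also Remark~\ref{rem-C1}).

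\begin{theorem}[\textbf{The spreading set}]\label{th-main}
Assume {\rm(J)} and {\rm(F)}. Suppose that, for some $\delta>0$,
\begin{equation}\label{directions}
U_\delta\neq\varnothing\quad\text{and}\quad\cB(U)\cup\cU(U_\delta)=\Sph .
\end{equation}
Then the solution of \eqref{eq}--\eqref{init} has the spreading set
\begin{equation}\label{W}
\cW=\R^+\cU(U)+\cS .
\end{equation}
In radial form,
\begin{equation}\label{radial}
\cW=\{\bp+re:\ e\in\Sph,\ -w(-e)<r<w(e)\},
\end{equation}
where $w(e)=\sigma(e)$ if $\cU(U)=\varnothing$, and otherwise
\begin{equation}\label{w}
w(e)=\sup_{\xi\in\cU(U)}\ \inf_{\eta\cdot e>0,\ \eta\cdot\xi\leqslant0}\frac{c_\eta^*-\bp\cdot\eta}{\eta\cdot e}\ \in[\sigma(e),+\infty].
\end{equation}
Finally, if $\lambda\in(0,1)$ and $\cK$ is a compact set with $\overline{\cK\cap\cW}=\cK\cap\overline{\cW}$, then
\begin{equation}\label{local}
d_{\mathcal H}\big(\cK\cap t^{-1}F_\lambda(t),\ \cK\cap\cW\big)\to0\quad\text{as }t\to+\infty .
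\end{equation}
\end{theorem}

The same two barriers give the companion results \cite[Theorems~2.8 and~2.9]{GLL}.

\begin{theorem}\label{th-global}
Assume {\rm(J)} and {\rm(F)}. If $U_\delta\neq\varnothing$ and $d_{\mathcal H}(U,U_\delta)<+\infty$ for some $\delta>0$, then for each $\lambda\in(0,1)$,
\[
d_{\mathcal H}\big(F_\lambda(t),\,U+t\cS\big)=o(t)\quad\text{as }t\to+\infty .
\]
\end{theorem}

\begin{theorem}[\textbf{Directional speeds}]\label{th-speed}
In the setting of Theorem~\ref{th-main}, for each $e\in\Sph$,
\[
\lim_{t\to+\infty}u\big(t,t(\bp+re)\big)=
\begin{cases}
1&\text{if }-w(-e)<r<w(e),\\
0&\text{if }r>w(e)\text{ or }r<-w(-e).
\end{cases}
\]
\end{theorem}

\subsection{Examples}
The half-space $U=\{x\cdot e\leqslant0\}$ satisfies \eqref{directions}, and \eqref{S-support} gives $\cW=\{x\cdot e<c_e^*\}$. The half-cylinder $U=\R^+e+B_1$ also satisfies \eqref{directions}, and $\cW=\R^+e+\cS$. In the latter case $u\to1$ locally uniformly if the ray $-\R^+e$ meets $\cS$, while $u\to0$ locally uniformly if this ray misses $\overline{\cS}$.

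\section{Preliminaries}\label{prelim}

From now on (J) and (F) are assumed. We use two facts on convex sets \cite[\S6 and \S13]{Roc}.
\begin{itemize}
\item[(C1)] A positively homogeneous subadditive function $h:\R^N\to\R$ is the support function of the compact convex set $D=\{x:x\cdot y\leqslant h(y)\text{ for all }y\}$, and $\inter D=\{x:x\cdot e<h(e)\text{ for all }e\in\Sph\}$.
\item[(C2)] A nonempty closed convex set $D$ equals $\{x:x\cdot e\leqslant\sup_{z\in D}z\cdot e\text{ for all }e\in\Sph\}$. If $q\in\inter D$ and $0\leqslant\theta<1$, then $q+\theta(D-q)\subset\inter D$.
\end{itemize}
By (J) and the rotational symmetry of $B_{r_0}$, there is $b>0$ such that
\begin{equation}\label{b}
\frac12\int_{B_{r_0}}\cJ(z)\big((y\cdot z)^+\big)^2dz\geqslant b|y|^2\quad\text{for all }y\in\R^N .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-S}]
The inequality $\E^s\geqslant1+s+\frac12(s^+)^2$ and \eqref{b} give
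\begin{equation}\label{H-lower}
H(y)\geqslant f'(0)+\bp\cdot y+b|y|^2 .
\end{equation}
Hence $\bp\cdot e+2\sqrt{bf'(0)}\leqslant c_e^*\leqslant H(\mu e)/\mu<+\infty$, and in particular $\bp\in\cS$. The function $h(y)=\inf_{\alpha>0}\alpha H(y/\alpha)$ is positively homogeneous, with $h(0)=0$ and $h(e)=c_e^*$, so it is finite. It is subadditive because $H$ is convex:
\[
(\alpha+\beta)H\Big(\frac{y+y'}{\alpha+\beta}\Big)\leqslant\alpha H\Big(\frac y\alpha\Big)+\beta H\Big(\frac{y'}\beta\Big)\quad\text{for }\alpha,\beta>0 .
\]
The set $D$ in (C1) is the right-hand side of \eqref{S-closed}, and $\inter D=\cS$. Since $\cS\neq\varnothing$, (C2) gives $\overline{\cS}=D$. Thus $\cS$ is bounded, open and convex, and \eqref{S-support} and \eqref{S-closed} hold. Finally, if $v\in\cS$, then $v\cdot y<h(y)\leqslant H(y)$ for $y\neq0$, while $H(0)=f'(0)>0$.
\end{proof}

\begin{remark}\label{rem-C1}
Although we never use it, the $C^1$ hypothesis of \cite{GLL} holds automatically. By Fatou's lemma and \eqref{H-lower}, the infimum in \eqref{H} is attained at some $\lambda_e>0$. If $e$ is an outer normal at $x\in\partial\cS$, then $\lambda_ee$ is a zero of the nonnegative function $y\mapsto H(y)-x\cdot y$. This function is strictly convex where it is finite, so it has at most one zero. The normal is therefore unique at each boundary point, which for a convex body means that the boundary is $C^1$ \cite[\S2.2]{S}.
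\end{remark}

Extend $f$ by $0$ outside $[0,1]$. Then $f$ has a global Lipschitz constant $\ell$, and $0\leqslant f(s)\leqslant f'(0)s$ for $s\geqslant0$. Sub- and supersolutions of \eqref{eq} will be measurable in $x$ and locally Lipschitz in $t$. The convolution is required to be finite, and the differential inequality to hold for each $x$ and almost every $t$.

\begin{lemma}\label{lem-comp}
Let $\underline u$ be a subsolution and $\overline u$ a supersolution of \eqref{eq} for $t\geqslant t_0$. If $\underline u-\overline u$ is bounded above and is nonpositive at $t=t_0$, then $\underline u\leqslant\overline u$ for $t\geqslant t_0$.
\end{lemma}

\begin{proof}
The function $d=(\underline u-\overline u)^+$ vanishes at $t=t_0$ and is bounded by some $M$. For each $x$, it satisfies $d_t\leqslant\cJ\star d+\ell d$ for a.e.\ $t$. By induction, $d\leqslant M(1+\ell)^k(t-t_0)^k/k!$ for every $k$. Hence $d=0$.
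\end{proof}

The next lemma says that at time $1$ the solution has heavier tails than any Gaussian. Bounds of this kind appear in \cite{BCF,FT}.

\begin{lemma}\label{lem-tail}
Given $\delta,\eps>0$, there is $c>0$ such that
\[
u(1,x_0+x)\geqslant c\,\E^{-\eps|x|^2}\quad\text{for all }x_0\in U_\delta,\ x\in\R^N .
\]
\end{lemma}

\begin{proof}
Since $f\geqslant0$, the function $\tilde u(t,x)=\E^tu(t,x_0+x)$ satisfies $\tilde u_t\geqslant\cJ\star\tilde u\geqslant0$. Put $\rho=\min\{\delta,r_0/3\}$ and $\kappa=\kappa_0|B_\rho|$. We claim that
\[
\tilde u(t,\cdot)\geqslant(\kappa t)^k/k!\quad\text{in }B_{(k+1)\rho}\qquad\text{for all }t\geqslant0,\ k\geqslant0 .
\]
This holds for $k=0$ because $B_\rho(x_0)\subset U$. Assume it for $k$, and let $|x|<(k+2)\rho$. Choose $z$ with $|z|\leqslant k\rho$ and $|x-z|<2\rho$. Then $B_\rho(z)\subset B_{(k+1)\rho}\cap B_{r_0}(x)$, so $\tilde u_t(t,x)\geqslant\kappa(\kappa t)^k/k!$. Integration in $t$ gives the claim for $k+1$.

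Taking $t=1$ and $k=\lfloor|x|/\rho\rfloor$, we obtain the lemma with
\[
c=\E^{-1}\inf_{k\geqslant0}\frac{\kappa^k\,\E^{\eps\rho^2k^2}}{k!},
\]
which is positive since $k!\leqslant k^k$.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Compactly Supported Initial Data}
We begin with the two barriers. They apply to every measurable set $U$ and will also be used in the unbounded case. Set $g(s)=f(s)/s$ for $s\in(0,1)$ and $g(0)=f'(0)$. By (F), the function $g$ is continuous, positive and nonincreasing on $[0,1)$.

\begin{lemma}\label{lem-gauss}
Let $V\subset\cS$ be compact and nonempty, and let $A\in(0,1)$. There exist $\eps,\gamma>0$ such that
\[
\underline u(t,x)=a(t)\,\E^{-\eps|x-tv|^2}
\]
is a subsolution of \eqref{eq} whenever $v\in V$ and $a$ is a Lipschitz function with $0<a\leqslant A$ and $a'\leqslant\gamma a$ a.e.
\end{lemma}

\begin{proof}
Write $y=2\eps(x-tv)$. Then
\[
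\underline u\leqslant A\E^{-|y|^2/(4\eps)},\qquad
\underline u_t\leqslant(\gamma+v\cdot y)\,\underline u,\qquad
\underline u(t,x-z)=\E^{y\cdot z-\eps|z|^2}\,\underline u(t,x).
\]
Since $g$ is nonincreasing, it follows that
\[
\cJ\star\underline u-\underline u+f(\underline u)-\underline u_t\geqslant\big(\Phi_\eps(v,y)-\gamma\big)\,\underline u,
\]
where
\[
\Phi_\eps(v,y)=\int_{\R^N}\cJ(z)\E^{y\cdot z-\eps|z|^2}dz-1-v\cdot y+g\big(A\E^{-|y|^2/(4\eps)}\big).
\]
It suffices to find $\eps$ for which $\gamma:=\inf_{V\times\R^N}\Phi_\eps$ is positive.

Each $\Phi_\eps$ is finite and continuous by dominated convergence, since $y\cdot z-\eps|z|^2\leqslant|y|^2/(4\eps)$. As $\eps$ decreases to $0$, both the integral and the last term are nondecreasing, and monotone convergence gives
\[
\Phi_\eps(v,y)\nearrow
\begin{cases}
H(y)-v\cdot y&\text{if }y\neq0,\\
g(A)&\text{if }y=0.
\end{cases}
\]
By \eqref{S-strict}, this limit lies in $(0,+\infty]$ for every $(v,y)\in V\times\R^N$.

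For $\eps\leqslant1$, \eqref{b} gives $\Phi_\eps(v,y)\geqslant\E^{-r_0^2}b|y|^2-1-v\cdot y$. So there is $R$, independent of $\eps\in(0,1]$, such that $\Phi_\eps\geqslant1$ for $v\in V$ and $|y|\geqslant R$. The open sets $\{\Phi_\eps>0\}$, $0<\eps\leqslant1$, are nested and cover the compact set $V\times\overline{B_R}$. One of them therefore contains it, and for this $\eps$ we have $\gamma>0$.
\end{proof}

\begin{lemma}\label{lem-inner}
If $U_\delta\neq\varnothing$ and $V\subset\cS$ is compact and nonempty, then
\[
\inf_{x\in U_\delta+tV}u(t,x)\to1\quad\text{as }t\to+\infty .
\]
\end{lemma}

\begin{proof}
Fix $A\in(0,1)$ and take $\eps,\gamma$ from Lemma~\ref{lem-gauss}. Apply Lemma~\ref{lem-tail} with $\eps/2$ and use $|x|^2\leqslant2|x-v|^2+2|v|^2$. This gives $a_0>0$ such that
\[
u(1,x_0+x)\geqslant a_0\,\E^{-\eps|x-v|^2}\quad\text{for all }x_0\in U_\delta,\ v\in V,\ x\in\R^N .
\]
Let $a(t)=\min\{A,\,a_0\E^{\gamma(t-1)}\}$. By Lemmas~\ref{lem-gauss} and~\ref{lem-comp},
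\[
u(t,x_0+x)\geqslant a(t)\,\E^{-\eps|x-tv|^2}\quad\text{for }t\geqslant1 .
\]
Taking $x=tv$, we get $u(t,\cdot)\geqslant a(t)$ on $U_\delta+tV$. Now $a(t)=A$ for large $t$, and $A<1$ is arbitrary.
\end{proof}

\begin{remark}
The concavity of $f$ is not essential. If $f$ is Lipschitz, vanishes at $0$ and $1$, is differentiable at $0$, and satisfies $0<f(s)\leqslant f'(0)s$ on $(0,1)$, then all proofs remain valid with $g(s)=\inf_{0<\tau\leqslant s}f(\tau)/\tau$.
\end{remark}

\begin{lemma}\label{lem-outer}
For each $r>0$ there are $m,\beta>0$ such that, for all $T>0$ and $x_0\in\R^N$,
\[
\dist(x_0,U+T\cS)\geqslant rT\quad\Longrightarrow\quad u(T,x_0)\leqslant m\,\E^{-\beta T}.
\]
\end{lemma}

\begin{proof}
Let $Z=\{z:\dist(z,\cS)\geqslant r\}$. We first choose $y_1,\dots,y_m$ with $H(y_i)<+\infty$ such that
\[
\psi(z)=\max_{1\leqslant i\leqslant m}\big(y_i\cdot z-H(y_i)\big)\quad\text{satisfies}\quad\beta:=\inf_Z\psi>0 .
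\]
Start with the $2N$ vectors of length $\mu$ on the coordinate axes. They ensure that $\psi\geqslant1$ outside some ball $B_R$. By \eqref{S-closed}, the compact set $Z\cap\overline{B_R}$ is covered by the open half-spaces $\{z:y\cdot z>H(y)\}$. Adding the vectors $y$ of a finite subcover makes the continuous function $\psi$ positive on this set, so $\beta>0$.

Now let $\dist(x_0,U+T\cS)\geqslant rT$, and define
\[
\overline u(t,x)=\sum_{i=1}^m\exp\big(y_i\cdot(x_0-x)+(t-T)H(y_i)-\beta T\big).
\]
This positive function solves $\overline u_t=\cJ\star\overline u-\overline u+f'(0)\overline u$, so it is a supersolution of \eqref{eq}. If $x\in U$, then $z=(x_0-x)/T$ belongs to $Z$, and hence $\overline u(0,x)\geqslant\E^{T(\psi(z)-\beta)}\geqslant1$. Lemma~\ref{lem-comp} gives $u(T,x_0)\leqslant\overline u(T,x_0)=m\E^{-\beta T}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-compact}]
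Choose $r>0$ such that $V=\overline{\cS''}+\overline{B_r}\subset\cS$ and $\cS+B_{2r}\subset\cS'$. For large $t$ we have $U\subset B_{rt}$. Then $t\cS''\subset U_\delta+tV$, and $\dist(x,U+t\cS)\geqslant rt$ for every $x\notin t\cS'$. Lemmas~\ref{lem-inner} and~\ref{lem-outer} give the two limits.
\end{proof}

\subsection{Unbounded Initial Support}
Only geometry remains.

\begin{proof}[Proof of Theorem~\ref{th-global}]
Fix $r>0$. By Lemma~\ref{lem-outer}, for large $t$ every point of $F_\lambda(t)$ is within distance $rt$ of $U+t\cS$. Conversely, let $V\subset\cS$ be a finite set with $\cS\subset V+B_r$. By Lemma~\ref{lem-inner}, $U_\delta+tV\subset F_\lambda(t)$ for large $t$. So every point of $U+t\cS$ is within distance $d_{\mathcal H}(U,U_\delta)+rt$ of $F_\lambda(t)$. Since $r$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Write $\Gamma=\R^+\cU(U)$ and $\cW=\Gamma+\cS$.

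\smallskip
\textit{Step 1. The shape of $\cW$.}
The functions $e\mapsto\tau^{-1}\dist(\tau e,U)$ are $1$-Lipschitz, so $\cU(U)$ is closed and $\Gamma$ is a closed cone. Hence $\cW$ is open and $\overline{\cW}=\Gamma+\overline{\cS}$. Applying (C2) to $\overline{\cS}$ and $\bp$, we obtain
\begin{equation}\label{star}
\bp+\theta(\overline{\cW}-\bp)\subset\cW\quad\text{for }0\leqslant\theta<1 .
\end{equation}
If $x\in\inter\overline{\cW}$, then $\bp+(x-\bp)/\theta\in\overline{\cW}$ for some $\theta\in(0,1)$, so $x\in\cW$. Thus $\cW=\inter\overline{\cW}$. Let $\omega(e)=\sup\{r\geqslant0:\bp+re\in\cW\}$. For $r\geqslant0$, \eqref{star} and the openness of $\cW$ give
\begin{equation}\label{ray}
\bp+re\in\cW\iff r<\omega(e),\qquad
\bp+re\in\overline{\cW}\iff r\leqslant\omega(e).
\end{equation}

To compute $\omega$, note that $\overline{\cW}-\bp$ is the union of the closed convex sets
\[
D_\xi=\overline{\cS}-\bp+\R^+\xi,\qquad\xi\in\cU(U)\cup\{0\}.
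\]
By \eqref{S-support}, the support function of $D_\xi$ in the direction $\eta$ equals $c_\eta^*-\bp\cdot\eta>0$ if $\eta\cdot\xi\leqslant0$, and $+\infty$ otherwise. So by (C2), for $r\geqslant0$,
\[
re\in D_\xi\iff r\leqslant w_\xi(e):=\inf_{\eta\cdot e>0,\ \eta\cdot\xi\leqslant0}\frac{c_\eta^*-\bp\cdot\eta}{\eta\cdot e}.
\]
Therefore $\omega=\sup_\xi w_\xi$. The case $\Gamma=\{0\}$ shows that $w_0=\sigma$, and clearly $w_\xi\geqslant w_0$. Hence $\omega=w\geqslant\sigma$, with $w$ as in the statement, and \eqref{radial} follows from \eqref{ray}.

\smallskip
\textit{Step 2. $\cW$ is the spreading set.}
By \eqref{directions},
\[
\Sph\setminus\cB(U)\subset\cU(U_\delta)\subset\cU(U)\subset\Sph\setminus\cB(U),
\]
so these sets coincide. Let $t_n\to+\infty$ and $x_n\to x$. By compactness, it is enough to prove that $u(t_n,t_nx_n)$ tends to $1$ if $x\in\cW$, and to $0$ if $x\notin\overline{\cW}$.

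Suppose that $x=z+v$ with $z\in\Gamma$ and $v\in\cS$. Since $U_\delta\neq\varnothing$ and $\cU(U)=\cU(U_\delta)$, there are $q_n\in U_\delta$ with $q_n/t_n\to z$. Then $x_n-q_n/t_n\to v$, so these points eventually lie in a fixed closed ball $V\subset\cS$. Thus $t_nx_n\in U_\delta+t_nV$, and Lemma~\ref{lem-inner} gives $u(t_n,t_nx_n)\to1$.

Suppose next that $u(t_n,t_nx_n)$ stays bounded away from $0$ along a subsequence. Along it, Lemma~\ref{lem-outer} gives $x_n=q_n/t_n+v_n+o(1)$ with $q_n\in U$ and $v_n\in\cS$. After a further extraction, $v_n\to v\in\overline{\cS}$ and $q_n/t_n\to z:=x-v$, so that $\dist(t_nz,U)=o(t_n)$. Either $z=0$, or $z/|z|\in\Sph\setminus\cB(U)=\cU(U)$. In both cases $z\in\Gamma$, and hence $x\in\overline{\cW}$.

\smallskip
\textit{Step 3. Convergence of the level sets.}
Fix $r>0$. The compact set
\[
C=\{x\in\cK:\ \dist(x,\cK\cap\cW)\geqslant r\}
\]
does not meet $\overline{\cK\cap\cW}=\cK\cap\overline{\cW}$, so it lies outside $\overline{\cW}$. By Step~2, it does not meet $t^{-1}F_\lambda(t)$ for large $t$. On the other hand, there is a finite set $P\subset\cK\cap\cW$ with $\cK\cap\cW\subset P+B_r$, and Step~2 gives $P\subset\cK\cap t^{-1}F_\lambda(t)$ for large $t$. The distance in \eqref{local} is therefore eventually at most $r$. (If $\cK\cap\cW=\varnothing$, then $C=\cK$ and both sets in \eqref{local} are eventually empty.)
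\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-speed}]
Apply \eqref{ray} to $e$ and to $-e$. The point $\bp+re$ lies in $\cW$ in the first case and outside $\overline{\cW}$ in the second, so Theorem~\ref{th-main} gives the limits.
\end{proof}

\end{document}
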